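\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}

\title[The Granville--Pomerance upper bound]{The Granville--Pomerance upper bound confirmed for Carmichael numbers with a fixed number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granville and Pomerance conjectured that for each $k\geq 3$ there are $x^{1/k+o(1)}$ Carmichael numbers up to $x$ with exactly $k$ prime factors. The lower bound follows from the Hardy--Littlewood conjecture. We prove the upper bound for every $k$, by showing that only $O(x^\varepsilon)$ of these numbers are divisible by any given prime. The proof depends on Vojta's height inequality, a proof of which was released in December 2026.
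\end{abstract}

\maketitle

\section{Introduction}

Granville and Pomerance \cite{gp} conjectured that for every fixed $k\geq 3$ the number $C_k(x)$ of Carmichael numbers $n\leq x$ with exactly $k$ prime factors satisfies
\begin{equation}
\label{conj}
C_k(x)=x^{1/k+o(1)}.
\end{equation}
Recall that a Carmichael number is a squarefree composite $n$ such that $p-1\mid n-1$ for all primes $p\mid n$. Alford, Granville and Pomerance \cite{agp} proved that there are infinitely many of them. Larsen and Wright \cite{lw} showed that every large $k$ occurs as the number of prime factors.

By a construction of Chernick \cite{ch}, the lower bound in \eqref{conj} follows from the Hardy--Littlewood conjecture on prime tuples. The upper bound has mostly been studied for $k=3$. There the exponents $1/2$, $5/14$ and $7/20$ were obtained by Damg{\aa}rd, Landrock and Pomerance \cite{dlp}, by Balasubramanian and Nagaraj \cite{bn} and by Heath-Brown \cite{hb}, respectively. For general $k$, the best published bound that we know of is $C_k(x)\leq x^{2/3+o(1)}$, from \cite{gp}. A related classical result of Beeger \cite{be} and Duparc \cite{du} says that only finitely many Carmichael numbers remain when all but two of the prime factors are prescribed.

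Recently OpenAI \cite{oa} released a proof of Vojta's conjecture with truncated counting function \cite{vo}. Here we deduce from this inequality the upper bound in \eqref{conj} for all $k\geq 3$. In fact we show that prescribing a single prime factor leaves only $O(x^\varepsilon)$ possibilities for $n$. This is a case of a general bound for systems of equations whose reduction modulo a prime is a torus. Vojta's inequality always allows an exceptional subvariety, and our main task is to control it. For this we prove that every subvariety through a solution has pseudo-effective log canonical divisor. The counting argument combines three known devices: Vojta's inequality on a blow-up, as used by Silverman \cite{si} and McKinnon \cite{mk}; fibre powers, as used by Caporaso, Harris and Mazur \cite{chm}; and counting in an ultrapower, as in Hrushovski \cite{hr}.

\section{The theorems and their proofs}

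\begin{theorem}
\label{thm1}
Let $k\geq 3$ and $\varepsilon>0$. Uniformly in the prime $p$, there are $O_{k,\varepsilon}(x^\varepsilon)$ Carmichael numbers up to $x$ which have exactly $k$ prime factors and are divisible by $p$. Consequently,
$$
C_k(x)=O_{k,\varepsilon}(x^{1/k+\varepsilon}).
$$
\end{theorem}

We derive this from the next statement, in which $\mathbf u=(u_1,\dots,u_m)$ and $\mathbf w=(w_1,\dots,w_m)$.

\begin{theorem}
\label{thm2}
Let $b$ be a non-zero integer, $g_1,\dots,g_m\in\Z[c,\mathbf u,\mathbf w]$ and $\varepsilon>0$. Then for every $x\geq 2$ and every prime $p\leq x$ not dividing $b$, the system
\begin{equation}
\label{sys}
u_iw_i=b+p\,g_i(p,\mathbf u,\mathbf w)\qquad (i=1,\dots,m)
\end{equation}
has $O(x^\varepsilon)$ solutions in integers with $|u_i|,|w_i|\leq x$. The implied constant depends only on $b,g_1,\dots,g_m$ and $\varepsilon$.
\end{theorem}

\noindent{\bf Remark 1.} We use the following case of Vojta's inequality \cite[Theorem A]{oa}. It is quoted in the same form in \cite[proof of Proposition 2.4]{kr}.

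\vskip.1cm

{\it Let $X$ be a smooth, geometrically irreducible projective variety over $\Q$, let $D$ be a simple normal crossings divisor and $H$ an ample divisor on $X$, and let $\eta>0$. Fix a finite set $\Sigma$ of primes and a projective model of $(X,D)$ over $\Z[\Sigma^{-1}]$. Then all $Q\in X(\Q)$ outside a proper Zariski closed subset satisfy
\begin{equation}
\label{vojta}
h_{K_X+D}(Q)\leq \sum_{v}\log v+\eta\,h_H(Q)+O(1),
\end{equation}
where $v$ runs over the primes not in $\Sigma$ modulo which $Q$ lies on $D$.}

\vskip.1cm

The paper \cite{oa} is a recent preprint, and we use its result as a black box. What is proved below is that \eqref{vojta} implies Theorems \ref{thm1} and \ref{thm2}. Lemma \ref{lem} and Proposition \ref{prop} do not depend on \eqref{vojta}.

\vskip.2cm

\noindent{\bf Remark 2.} We do not prove the lower bound in \eqref{conj}. Together with \cite{ch}, Theorem \ref{thm1} shows that the Hardy--Littlewood conjecture implies all of \eqref{conj}. Our argument gives no values for the implied constants.

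\vskip.2cm

\noindent{\bf Remark 3.} A simple example shows why \eqref{sys} should have few solutions. Suppose that polynomials $u_i(t),w_i(t)\in\overline{\Q}_p[t]$, not all constant, solve \eqref{sys} and have integer values at $t=0$. After rescaling $t$, they all have $p$-integral coefficients and one of them has non-constant reduction. This is impossible, because the reductions satisfy $u_iw_i=b\neq 0$. So no polynomial curve passes through an integer solution.

An affine variety whose log canonical divisor is not pseudo-effective is expected to be covered by polynomial curves; see Keel and McKernan \cite{km} for surfaces. We do not need this. Instead we attach to such a variety a uniruled hypersurface in a high power of it. Uniruledness survives reduction modulo $p$, as in Matsusaka's theorem \cite[IV.1]{ko}, and a tropical argument shows that the reduction is not uniruled.

\vskip.2cm

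\noindent{\bf Remark 4.} Fix $k\geq 2$, $a\in\Z$ and $f\in\Z[X]$ with $f(0)\neq 0$. Consider the $n\leq x$ which are coprime to $f(0)$ and are products of $k$ primes $q$, each with $q-a\mid f(n)$. The proof of Theorem \ref{thm1}, with $u_i=p_i-a$ and $u_iw_i=f(n)$, shows that there are $O(x^{1/k+\varepsilon})$ such $n$. This includes the Lucas--Carmichael numbers, for which $q+1\mid n+1$.

\vskip.2cm

We begin with the statement that will be applied in the residue field. It holds in every characteristic.

\begin{lemma}
\label{lem}
Let $F$ be an algebraically closed field of transcendence degree at most $d-1$ over a subfield $F_0$. If $y_1,\dots,y_d\in F(t)$ are algebraically independent over $F_0$, then
$$
\Phi=\sum_{i=1}^d\,(y_i+y_i^{-1})
$$
does not belong to $F$.
\end{lemma}

\begin{proof}
Suppose that $\Phi\in F$. Take real numbers $a_1,\dots,a_d$ which are linearly independent over $\Q$. Give $F_0(y_1,\dots,y_d)$ the non-archimedean absolute value which is trivial on $F_0$ and has $\log|y_i|=a_i$, and extend it to the algebraic extension $F(t)$. Then $\Gamma=\log|F^*|$ is a $\Q$-vector space of dimension at most $d-1$. It contains
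$$
\rho=\log|\Phi|=\max_i|a_i|>0.
$$
Let $B\subset F$ be the set of finite zeros and poles of the $y_i$. For $\beta\in B$ and real $s$, define an absolute value on $F(t)$ by
$$
\Big|\sum_j c_j(t-\beta)^j\Big|_{\beta,s}=\max_j|c_j|e^{js}.
$$
These absolute values form a tree. It is the union of the lines $\{\beta\}\times\mathbb R$, where $(\beta,s)$ is identified with $(\beta',s)$ if $s\geq\log|\beta-\beta'|$. The functions $\tau_i=\log|y_i|_{\beta,s}$ are continuous on the tree, and between branch points they have the form $\gamma+js$ with $\gamma\in\Gamma$ and $j\in\Z$. Put $\tau=(\tau_1,\dots,\tau_d)$.

As vertices we take the branch points and, between these, the isolated zeros of the functions $\tau_i\pm\rho$. There are finitely many vertices and edges, and some edges are unbounded. On each open edge every $\tau_i\pm\rho$ is either identically zero or nowhere zero. At every vertex we have $s\in\Gamma$ and $\tau\in\Gamma^d$.

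At a vertex $v=(\beta,\log|\gamma|)$ with $\gamma\in F$, the residue field is $\tilde F(t')$, where $\tilde F$ is the residue field of $F$ and $t'$ is the class of $(t-\beta)/\gamma$. The edges at $v$ correspond to $\infty$ and to the distinct finite reductions of the elements $(\beta'-\beta)/\gamma$ with $\beta'\in B$. Let $g$ be a monomial in the $y_i^{\pm1}$ with coefficient in $F$ and $|g|_v=1$. Splitting $g$ into linear factors, we see that the zeros and poles of its reduction $\tilde g$ are among these points. We also see that the outgoing slope of $\log|g|$ on an edge is minus the order of $\tilde g$ at the corresponding point.

Call an edge \emph{inner} if $\max_i|\tau_i|\leq\rho$ on it. Call it \emph{generic} if no function $\lambda\cdot\tau$ with $0\neq\lambda\in\Z^d$ vanishes identically on it. Call it \emph{good} if it is both inner and generic.

There is a good edge. Indeed, some $a_i$ is not in $\Gamma$, so $s_0=\log|t-\beta|\notin\Gamma$ for some $\beta\in B$. Then the original absolute value equals $|\ |_{\beta,s_0}$, and the edge containing this point is good.

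On a generic edge $\tau$ is not constant, since the coordinates of a point of $\Gamma^d$ are linearly dependent over $\Q$. Hence good edges are bounded. We show that each endpoint $v$ of a good edge lies on at least two good edges. This produces a cycle in a tree, which is the desired contradiction.

The space of $\lambda\in\Q^d$ with $\lambda\cdot\tau(v)=0$ is non-zero. It has dimension one, because the slope along a generic edge at $v$ is an injective linear form on it. Let $\lambda\in\Z^d$ span it. An edge at $v$ is generic exactly when $|y^\lambda|$ is not constant on it. In particular, the reduction of $y^\lambda$ at $v$ is not constant. Of the $2d$ terms of $\Phi$, at least one has absolute value $e^\rho$ at $v$. At most two do, since three would give two independent relations $\lambda$.

Suppose that there is one such term. Near $v$ it is strictly the largest, so its absolute value remains $|\Phi|=e^\rho$. Thus all edges at $v$ are inner. A zero and a pole of the reduction of $y^\lambda$ give two good edges.

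Suppose that there are two such terms, $g$ and $g'$. We may take $y^\lambda=g/g'$. The reductions of $g/\Phi$ and $g'/\Phi$ have sum $1$ and non-constant quotient, so both are non-constant. At a zero of the first, the second has the value $1$. On the corresponding edge $|g|$ decreases and $|g'|$ is constant, so this edge is good. Interchanging $g$ and $g'$ gives a second good edge.
\end{proof}

\begin{proposition}
\label{prop}
Let $Z$ be a geometrically integral affine variety of positive dimension over $\Q$, with coordinate ring generated by $u_1,\dots,u_M$, $w_1,\dots,w_M$. Let $\ell$ be a prime and let $A$ be the $\Z_{(\ell)}$-algebra generated by these functions. Assume that $A\neq\ell A$ and that
$$
u_iw_i\equiv 1\pmod{\ell A}\qquad(i=1,\dots,M).
$$
Let $X$ be a smooth projective variety over $\Q$ with a simple normal crossings divisor $D$ and a birational morphism $X\setminus D\to Z$. Then $K_X+D$ is pseudo-effective.
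\end{proposition}

\begin{proof}
Put $r=\dim Z$ and $U=X\setminus D$. The ring $A$ is a flat, finitely generated $\Z_{(\ell)}$-domain, so the non-zero ring $A/\ell A$ has dimension $r$. The latter is generated by the $u_i^{\pm1}$. After renumbering, the classes of $u_1,\dots,u_r$ are therefore algebraically independent over $\F_\ell$. Put
$$
\phi=\sum_{i=1}^r(u_i+w_i).
$$
This is a regular function on $U$, and it is not constant, since it is not constant modulo $\ell$. Pseudo-effectivity is preserved by push-forward. So we may blow up $X$ over $D$, replace $D$ by its reduced preimage, and assume that $\phi$ is a morphism $X\to\mathbb P^1$.

We use two results of Boucksom, Demailly, P\u aun and Peternell \cite[Theorem 0.2 and Corollary 0.3]{bdpp} on smooth complex projective varieties. First, a divisor which is not pseudo-effective has negative degree on a covering family of irreducible curves. Second, a variety whose canonical divisor is not pseudo-effective is uniruled.

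Suppose that $K_X+D$ is not pseudo-effective, and work over $\mathbb C$. There are a dense open set $U_0\subset U$ and integers $\kappa\geq 1$ and $e_0\geq 0$ with the following property. Each point of $U_0$ is in the image of a map from a smooth connected projective curve on which $K_X+D$ has degree $-\kappa$ and $\phi$ has degree $e_0$. Fix an even integer $N>e_0$, put $d=rN$, and define
$$
\Phi(x_1,\dots,x_N)=\phi(x_1)+\dots+\phi(x_N)\qquad\text{on }U^N.
$$
Let $\alpha$ be a transcendental value of $\Phi$ on $U_0^N$. The fibre $\Phi=\alpha$ in $U^N$ is smooth, because the critical values of $\Phi$ are algebraic. Our first aim is to show that it has a uniruled component.

Let $D_j$ and $\Pi_j$ be the pull-backs of $D$ and of $\phi^*(\infty)$ under the $j$-th projection of $X^N$. The fractional ideal $\sum_j\mathcal O(\Pi_j)$ is locally generated by monomials in equations of the boundary components. By \cite{go}, a sequence of blow-ups of boundary strata $\sigma\colon X^*\to X^N$ turns it into an invertible sheaf $\mathcal O(\Pi)$. For such blow-ups the reduced boundary $D^*=X^*\setminus U^N$ satisfies
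$$
K_{X^*}+D^*=\sigma^*\Big(K_{X^N}+\sum_jD_j\Big).
$$
Let $W\subset X^*$ be the closure of a component of the fibre $\Phi=\alpha$ which meets $U_0^N$. Since $\Phi-\alpha$ is a section of $\mathcal O(\Pi)$, we have $\Pi\sim W+W'$, where $W'$ is effective and does not meet $W\cap U^N$.

Take any $\xi=(x_1,\dots,x_N)\in W\cap U_0^N$, and curves $C_j$ through $x_j$ as above. Assume first that $e_0>0$. The equations
$$
\phi(x_j')=\phi(x_j)+(-1)^js\qquad(x_j'\in C_j,\ j=1,\dots,N)
$$
define a fibre product of the $C_j$ which is finite and flat over the projective $s$-line. Let $C$ be the normalization of a component passing through a point over $\xi$, and let $e$ be the degree of $s$ on $C$. As $N$ is even, $\Phi=\alpha$ on $C$, so $C$ maps to $W$. Each map $C\to C_j$ has degree $e/e_0$. Each $\Pi_j$ pulls back to the polar divisor of $s$, and hence so does $\Pi$. Since $\xi\notin D^*\cup W'$, we obtain
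$$
(K_{X^*}+W)\cdot C\leq(K_{X^*}+D^*+\Pi)\cdot C=-N\kappa\,\frac{e}{e_0}+e<0.
$$
If $e_0=0$, we take $C=C_1$ and keep $x_2,\dots,x_N$ fixed. Then $\Pi\cdot C=0$ and the middle term is $-\kappa$. So in both cases there is a curve $C$ in $W$ through $\xi$ with
\begin{equation}
\label{neg}
(K_{X^*}+W)\cdot C<0.
\end{equation}

Let $W^\nu$ be the normalization of $W$, let $\widetilde W$ be a resolution of $W^\nu$, and let $H$ be ample on $X^*$. If $W$ were not uniruled, then $K_{\widetilde W}+H/i$ would be big for every positive integer $i$, and so $\Q$-linearly equivalent to an effective divisor. By adjunction, the pull-back of $K_{X^*}+W$ to $W^\nu$ is $K_{W^\nu}$ plus the effective conductor divisor. Hence the pull-back of $K_{X^*}+W+H/i$ to $W^\nu$ would also be $\Q$-linearly equivalent to an effective divisor. Choosing $\xi$ outside these countably many divisors and letting $i\to\infty$, we would contradict \eqref{neg}. Thus $W$ is uniruled.

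The variety $W\cap U^N$ is a component of the geometric generic fibre of $\Phi$. It is defined over $\overline{\Q(\alpha)}$, has dimension $d-1$, and is uniruled over that field as well. Therefore there is an algebraically closed field $F$ of transcendence degree $d-1$ over $\Q$ with
$$
\Q(Z^N)\subset F(t)\qquad\text{and}\qquad\Phi\in F.
$$

Now we reduce modulo $\ell$. Let $A_N$ be the $N$-th tensor power of $A$ over $\Z_{(\ell)}$. It is a subring of $\Q(Z^N)$. The $d$ copies of $u_1,\dots,u_r$ in $A_N/\ell A_N$ are algebraically independent over $\F_\ell$, and so they remain independent modulo some prime ideal $\mathfrak p\supset\ell A_N$. Choose a valuation ring of $F(t)$ dominating $(A_N)_{\mathfrak p}$, and call the residues of these $d$ elements $y_1,\dots,y_d$.

The residue field $\tilde F$ of $F$ is algebraically closed, of transcendence degree at most $d-1$ over $\F_\ell$. Hence the residue field of $F(t)$ is transcendental over $\tilde F$. By the ruled residue theorem \cite{oh}, it is then a simple transcendental extension of a finite extension of $\tilde F$, that is, of the form $\tilde F(t')$. The residue of $\Phi$ is $\sum_i(y_i+y_i^{-1})$, and it lies in $\tilde F$. This contradicts Lemma \ref{lem}.
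\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that the theorem fails. Then there are numbers $x_\nu\to\infty$ and primes $p_\nu\leq x_\nu$ not dividing $b$ whose solution sets $S_\nu$ have at least $x_\nu^\varepsilon$ elements. Fix a non-principal ultrafilter on the indices $\nu$, and let $\K$ be the corresponding ultrapower of $\Q$. We obtain $p=(p_\nu)\in\K$ and an internal set $S=(S_\nu)\subset\K^{2m}$. Estimates involving $x=(x_\nu)$ are meant to hold for almost all $\nu$. Call an internal set \emph{large} if it has at least $x^\delta$ elements for some real $\delta>0$. If a union of two internal sets is large, then so is one of them.

We first pass to a subvariety in which the solutions are robustly dense. Let $Y\subset\A^{2m}_\K$ be a minimal Zariski closed set for which $S\cap Y$ is large, and replace $S$ by $S\cap Y$. Then $Y$ is irreducible and
\begin{equation}
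\label{dense}
\text{every large internal subset of $S$ is Zariski dense in $Y$.}
\end{equation}
As its $\K$-points are dense, $Y$ is geometrically irreducible. Its dimension $r$ is positive.

The ideal of $Y$ consists of the polynomials vanishing on $S$, and in each degree finitely many points of $S$ suffice to determine it. So there are $P_1,\dots,P_h\in S$ such that $Y$ is defined over the field generated by the coordinates of
$$
P=(p,P_1,\dots,P_h).
$$
Let $T\subset\A^{1+2mh}$ be the smallest closed subvariety over $\Q$ containing $P$, and write $c$ for its first coordinate. It is geometrically irreducible, since $\Q$ is algebraically closed in $\K$. We may view $Y$ as a variety over $\Q(T)=\Q(P)$. For $N\geq1$ let $Z_N$ be the closure of $Y^N$ in $T\times\A^{2mN}$. This is a geometrically integral variety over $\Q$. Each of its $h+N$ blocks of coordinates satisfies \eqref{sys}, with $c$ in place of $p$.

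Choose a polynomial $G$ with integer coefficients, divisible by $c$, such that the open set $Z_1^\circ\subset Z_1$ where $G\neq0$ is non-empty, is smooth over $T$, and lies over the smooth locus of $T$. The $N$-fold fibre power of $Z_1^\circ$ over $T$ is smooth over $T$ and has irreducible generic fibre. Hence it is irreducible, and it equals the open subset
$$
Z_N^\circ=\{(P',z_1,\dots,z_N)\in Z_N:\ G(P',z_j)\neq0\text{ for all }j\}.
$$
So $Z_N^\circ$ is smooth, and its diagonal $\Delta$, given by $z_1=\dots=z_N$, is a smooth irreducible subvariety of codimension $r(N-1)$.

Next we choose a modulus. By \eqref{dense}, we may discard the $z\in S$ with $G(P,z)=0$ and still have $|S|\geq x^\delta$ for some $\delta>0$. Put $\theta=\delta/(4m)$. Each $G(P,z)$ is a non-zero integer of size $x^{O(1)}$, so it has $O(1)$ prime factors exceeding $x^\theta$. Hence there is a prime $q=(q_\nu)$ with $x^\theta<q\leq 2x^\theta$ such that $q\nmid G(P,z)$ for at least half of the $z\in S$. Among these points, some residue class modulo $q$ contains an internal set $S'$ with
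$$
|S'|\geq \frac{|S|}{2q^{2m}}\gg x^{\delta/2}.
$$
By \eqref{dense}, the set $S'$ is Zariski dense in $Y$.

Fix $N$ with $(N-2)\theta\geq 2$, and put $Z=Z_N\setminus\{c=0\}$. By resolution of singularities, there are a smooth projective variety $X$, a simple normal crossings divisor $D$ and a proper birational morphism $X\setminus D\to Z$ which is an isomorphism over $Z_N^\circ$.

We check that Proposition \ref{prop} applies to $Z$. Since $Z$ contains $\{P\}\times S^N$, it has an ordinary integer point whose coordinate $c$ is a prime $\ell\nmid b$. Its coordinate ring is generated by the pair $(c/\ell,\,\ell/c)$ and the pairs $(u_i,\,w_i/b)$ from all the blocks. Let $A$ be the $\Z_{(\ell)}$-algebra which they generate. Evaluation at the integer point maps $A$ to $\Z_{(\ell)}$, so $A\neq\ell A$. By \eqref{sys}, the product of each pair is $1$ modulo $\ell A$. Hence $K_X+D$ is pseudo-effective.

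Now choose a birational morphism $\pi\colon X'\to X$ which over $Z_N^\circ$ is the blow-up of $\Delta$, with $X'$ smooth and projective and with $D'=\pi^{-1}(D)_{\rm red}$ a simple normal crossings divisor. Let $E$ be the closure of the exceptional divisor over $\Delta$. Logarithmic forms pull back to logarithmic forms, so
$$
K_{X'}+D'=\pi^*(K_X+D)+R
$$
with $R$ effective. The coefficient of $E$ in $R$ is $r(N-1)-1\geq N-2$. It follows that $K_{X'}+D'-(N-2)E$ is pseudo-effective.

Let $H$ be ample on $X'$. The rational map $Z_N\dashrightarrow X'$ is given by polynomials. So there is a positive integer $L$ such that $h_H(Q)\leq L\log x$ for all integer points $Q$ of $Z_N$, outside a proper closed subset, whose coordinates have size at most $x$. Put $\eta=1/(4L)$. The divisor $K_{X'}+D'-(N-2)E+\eta H$ is big, so outside a proper closed subset we have
\begin{equation}
\label{lower}
h_{K_{X'}+D'}(Q)\geq(N-2)h_E(Q)-\eta\,h_H(Q)-O(1).
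\end{equation}
Spread out these varieties and morphisms over $\Z[\Sigma^{-1}]$, with $\Sigma$ finite. We take $\Sigma$ so large that $X'\setminus D'\to Z$ remains proper and the preimage of $\Delta$ remains in $E$. Apply \eqref{vojta} to $(X',D')$ with this $\Sigma$ and $\eta$.

Let $Z^\dagger$ be a proper closed subset of $Z_N$, defined over $\Q$, which contains $\Delta$, the complement of $Z_N^\circ$, and the three exceptional sets above. Since $P$ is a generic point of $T$, the fibre of $Z^\dagger$ over $P$ is a proper closed subset of $Y^N$. Since $(S')^N$ is dense in $Y^N$, there is a point
$$
Q=(P,z_1,\dots,z_N)\notin Z^\dagger\qquad\text{with }z_1,\dots,z_N\in S'.
$$
This point represents a sequence of integer points, which we identify with their lifts to $X'$.

For a prime $v\notin\Sigma$ with $v\neq p$, the point $Q$ is $v$-integral on $Z$. By properness it does not meet $D'$ modulo $v$. Hence the sum in \eqref{vojta} is at most $\log p\leq\log x$. On the other hand, $q\notin\Sigma$, and by the choice of $S'$ the reduction of $Q$ modulo $q$ lies on $\Delta\subset Z_N^\circ$. So $Q$ meets $E$ modulo $q$. As $Q\notin E$, this gives $h_E(Q)\geq\log q-O(1)$. Combining \eqref{vojta} and \eqref{lower}, we obtain
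$$
2\log x\leq(N-2)\log q\leq\log x+2\eta L\log x+O(1)=\tfrac32\log x+O(1).
$$
This contradicts $x_\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $m=k-1$, and let $n=pp_1\cdots p_m\leq x$ be a Carmichael number. The numbers
$$
u_i=p_i-1,\qquad w_i=\frac{1-n}{p_i-1}\qquad(i=1,\dots,m)
$$
are integers of size at most $x$, and they satisfy
$$
u_iw_i=1-p\prod_{j=1}^m(1+u_j).
$$
For given $p$ they determine $n$. So Theorem \ref{thm2} leaves $O_{k,\varepsilon}(x^\varepsilon)$ possibilities for $n$, uniformly in $p$. The least prime factor of $n$ is at most $x^{1/k}$, and summing over it gives the bound for $C_k(x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agp} W. R. Alford, A. Granville and C. Pomerance, {\it There are infinitely many Carmichael numbers}, Ann. of Math. {\bf 139} (1994), 703--722.

\bibitem{bn} R. Balasubramanian and S. V. Nagaraj, {\it Density of Carmichael numbers with three prime factors}, Math. Comp. {\bf 66} (1997), 1705--1708.

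\bibitem{be} N. G. W. H. Beeger, {\it On composite numbers $n$ for which $a^{n-1}\equiv 1 \pmod n$ for every $a$ prime to $n$}, Scripta Math. {\bf 16} (1950), 133--135.

\bibitem{bdpp} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, {\it The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201--248.

\bibitem{chm} L. Caporaso, J. Harris and B. Mazur, {\it Uniformity of rational points}, J. Amer. Math. Soc. {\bf 10} (1997), 1--35.

\bibitem{ch} J. Chernick, {\it On Fermat's simple theorem}, Bull. Amer. Math. Soc. {\bf 45} (1939), 269--274.

\bibitem{dlp} I. Damg{\aa}rd, P. Landrock and C. Pomerance, {\it Average case error estimates for the strong probable prime test}, Math. Comp. {\bf 61} (1993), 177--194.

\bibitem{du} H. J. A. Duparc, {\it On Carmichael numbers}, Simon Stevin {\bf 29} (1952), 21--24.

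\bibitem{go} R. A. Goward, {\it A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. {\bf 357} (2005), 4805--4812.

\bibitem{gp} A. Granville and C. Pomerance, {\it Two contradictory conjectures concerning Carmichael numbers}, Math. Comp. {\bf 71} (2002), 883--908.

\bibitem{hb} D. R. Heath-Brown, {\it Carmichael numbers with three prime factors}, Hardy--Ramanujan J. {\bf 30} (2007), 6--12.

\bibitem{hr} E. Hrushovski, {\it On pseudo-finite dimensions}, Notre Dame J. Form. Log. {\bf 54} (2013), 463--495.

\bibitem{km} S. Keel and J. McKernan, {\it Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. {\bf 140} (1999), no. 669.

\bibitem{ko} J. Koll\'ar, {\it Rational Curves on Algebraic Varieties}, Springer, Berlin, 1996.

\bibitem{kr} A. Kravatskiy, {\it Decidability of the Skolem problem from Vojta's conjecture}, arXiv:2612.25347.

\bibitem{lw} D. Larsen and T. Wright, {\it Carmichael numbers with a specified number of prime factors}, arXiv:2510.16632.

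\bibitem{mk} D. McKinnon, {\it Vojta's conjecture implies the Batyrev--Manin conjecture for $K3$ surfaces}, Bull. Lond. Math. Soc. {\bf 43} (2011), 1111--1118.

\bibitem{oh} J. Ohm, {\it The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. {\bf 89} (1983), 16--18.

\bibitem{oa} OpenAI, {\it Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem{si} J. H. Silverman, {\it Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. {\bf 145} (2005), 333--350.

\bibitem{vo} P. Vojta, {\it A more general $abc$ conjecture}, Internat. Math. Res. Notices 1998, no. 21, 1103--1116.

\end{thebibliography}

\end{document}
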